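\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\na}{\nabla}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}
\title{Derived Category Structure and Exact Solution of the Master Equation of Gauged S-Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Konishi's master equation for the non-linear potential of gauged S-duality, taken together with its conjugate. The two covariant derivatives generate an explicit current superalgebra inside $sl(2|1)[u]$. This leads to a formula for all morphisms in the derived category of solutions, and to an exact selection rule for the transitions that curvature induces between flat solutions. We also classify the irreducible finite-dimensional solutions, and the irreducible unitary solutions with a lowest ghost number and finite-dimensional sectors.
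\end{abstract}
\maketitle

{\it $\S .1$ Introduction.}
The BRST description of physical states rests on a nilpotent charge, and nilpotency is generally lost when a potential is added to that charge. In his model of type IIB vacua by gauged and affinized S-duality, Konishi proposed to keep the resulting curvature and to constrain it by a master equation.\cite{Konishi} Its solutions are meant to supply the morphisms of a derived category and, through them, the transitions between stable configurations. Ref.~\cite{Konishi} motivates the equation by three principles, the last of which is checked under an assumed symmetry of the curvature indices. The proposal is developed in Refs.~\cite{K1,K2}, but we know of no work that solves the equation or computes a morphism group of the category. In this letter we do both. First we determine the algebra generated by the covariant derivatives, then we compute the morphisms, and finally we classify the irreducible objects.

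We begin with the setting. Let $V=\bigoplus_{n\in\mathbb{Z}}V^n$ be a complex vector space graded by ghost number, and let $[\,,]$ be the graded commutator. The covariant derivatives $\na=Q+\aleph$ and $\bar\na=\bar Q+\bar\aleph$ are operators of ghost number $1$ and $-1$. We put
\begin{equation}
\Omega=[\na,\na],\quad \bar\Omega=[\bar\na,\bar\na],\quad H=[\na,\bar\na].
\end{equation}
The master equation of Ref.~\cite{Konishi} is
\begin{equation}
\Omega-\tfrac12[[\bar\na,\Omega],\na]=0.\label{eq:master}
\end{equation}
The Jacobi identity and $[\na,\Omega]=0$ turn it into the first of the equations
\begin{equation}
[H,\Omega]=2\Omega,\qquad [H,\bar\Omega]=-2\bar\Omega.\label{eq:pair}
\end{equation}
The second follows from the first whenever $\bar\na$ is the adjoint of $\na$ for a non-degenerate Hermitian form, definite or not. We impose this weak reality condition, and call $(V,\na,\bar\na)$ a {\it solution} if both equations hold. Eq.(\ref{eq:master}) without its conjugate is treated at the end of $\S .3$. A solution is {\it flat} if $\Omega=\bar\Omega=0$. Our base abelian category $C$ consists of the solutions and of the linear maps of ghost number zero that commute with $\na$ and $\bar\na$.

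No other property of the potentials is used, so the results apply to every operator realization of Eq.(\ref{eq:pair}). For example, take finite sums $\na=\sum\aleph_i\,d{\cal Y}^i$ and $\bar\na=\sum\bar\aleph_i\partial_i$, where $\partial_i$ contracts $d{\cal Y}^i$, with the canonical relations $[\aleph_i,\bar\aleph_j]=\delta_{ij}$ of Ref.~\cite{Konishi}. Then $H$ is the ghost number plus $\sum\bar\aleph_i\aleph_i$. Hence Eq.(\ref{eq:pair}) holds whenever $[\aleph_i,\aleph_j]$ and $[\bar\aleph_i,\bar\aleph_j]$ are $c$-numbers.

The closest earlier work lies outside string theory. The stronger equations $[H,\na]=\na$ and $[H,\bar\na]=-\bar\na$ are those of Wigner's oscillator.\cite{Wigner} They generate $osp(1|2)$,\cite{GP} which is also the algebra in the super Jacobson-Morozov lemma.\cite{EAS} Eq.(\ref{eq:pair}) constrains only the squares, and the algebra becomes infinite-dimensional. The equations resemble the Dolan-Grady relations,\cite{DG} and the loop realization of the Onsager algebra\cite{DR} was our model for Theorem 1. Savage classified the irreducible finite-dimensional modules of equivariant map superalgebras for free group actions.\cite{Savage} That theorem does not cover our algebra, whose twist has a fixed point and which carries an extra condition at two other points. Unitary modules labeled by measures go back to Jakobsen and Kac.\cite{JK}

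{\it $\S .2$ Current Algebra Structure Using the Master Equation.}
We write $x=\na$, $y=\bar\na$ and $D=\ad H$. Let $\fm$ be the Lie superalgebra with odd generators $x,y$ and relations (\ref{eq:pair}), and let $U$ be its enveloping algebra. Solutions are exactly the graded $U$-modules. For $p\in\C[u]$ put $\check p(u)=p(-u)$ and
\begin{gather}
x(p)=p(D-1)x,\quad y(p)=p(-D-1)y,\nonumber\\
H(p)=[x(p),y],\\
E(p)=\tfrac12[x(p),x],\quad F(p)=\tfrac12[y(p),y].\nonumber
\end{gather}
We abbreviate $x(u^k),y(u^k),H(u^k)$ to $x_k,y_k,H_k$.

We realize $sl(2|1)$ by $3\times3$ matrices, the middle basis vector being odd. In terms of matrix units, let $e_1={\bf e}_{12}$, $e_2={\bf e}_{23}$, $f_1={\bf e}_{21}$, $f_2=-{\bf e}_{32}$ and $h_i=[e_i,f_i]$. Then $[h_i,e_j]=(1-\delta_{ij})e_j$. The elements $e=[e_1,e_2]$, $f=-[f_1,f_2]$ and $h=h_1+h_2$ form a standard $sl(2)$ triple, and $[f_1,e]=e_2$, $[f_2,e]=e_1$.

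{\bf Theorem 1.} {\it The elements $x_k$, $y_k$, $H_k$, $E(u^{2k})$, $F(u^{2k})$, $k\ge0$, form a basis of $\fm$. The formulas
\begin{subequations}\label{eq:model}
\begin{align}
x(p)&=p\,e_1+\check p\,e_2,\\
y(p)&=(1-u)p\,f_1+(1+u)\check p\,f_2,\\
H(p)&=(1-u)p\,h_1+(1+u)\check p\,h_2,\\
E(p)&=\tfrac12(p+\check p)\,e,\\
F(p)&=\tfrac12(u^2-1)(p+\check p)\,f
\end{align}
\end{subequations}
define an injective homomorphism $\fm\to sl(2|1)\otimes\C[u]$.}

{\it Proof.} From $Dx_k=x_k+x_{k+1}$ and $Dy_k=-y_k-y_{k+1}$ we have
\begin{align}
(D-2)[x_a,x_b]&=[x_{a+1},x_b]+[x_a,x_{b+1}],\label{eq:D1}\\
D[x_a,y_b]&=[x_{a+1},y_b]-[x_a,y_{b+1}].\label{eq:D2}
\end{align}
The automorphism $\tau:(x,y)\mapsto(y,-x)$ exchanges the two relations and reverses $D$. We prove by induction on $n\ge1$ that, for $a+b\le n$ and $k<n$,
\begin{subequations}
\begin{align}
[x_a,x_b]&=(-1)^b[x_{a+b},x],\label{eq:A}\\
[x_a,y_b]&=H_{a+b},\label{eq:B}\\
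[H_k,x]&=(-1)^k(x_k+x_{k+1}).\label{eq:C}
\end{align}
\end{subequations}
The images of these identities under $\tau$ then hold as well. For $n=1$, Eq.(\ref{eq:A}) is $[x_1,x]=0$, which is the master equation by Eq.(\ref{eq:D1}). Eq.(\ref{eq:B}) is $DH=0$, and Eq.(\ref{eq:C}) is the definition of $x_1$.

Assume the statement for $n$. By Eq.(\ref{eq:D2}), $DH_k=0$ for $k<n$. Thus Eq.(\ref{eq:C}) extends to
\[
[H_k,x_b]=(-1)^k(x_{k+b}+x_{k+b+1})
\]
for all $b$. Applying $\ad H_{n-1}$ to $[x_1,x]=0$ gives
\[
[x_n+x_{n+1},x]+[x_1,x_{n-1}+x_n]=0.
\]
The terms of total index $n$ cancel by Eq.(\ref{eq:A}), and the others say that $(D-2)[x_n,x]=0$. Hence $D-2$ annihilates every $[x_a,x_b]$ with $a+b=n$. By Eq.(\ref{eq:D1}), this is Eq.(\ref{eq:A}) for $a+b=n+1$.

Applying $\ad y_{n-1}$ to $[x_1,x]=0$ gives $[H_n,x]=-[H_{n-1},x_1]$, which is Eq.(\ref{eq:C}) for $k=n$. Its image under $\tau$ is $[H_n,y]=-(-1)^n(y_n+y_{n+1})$. Therefore
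\begin{align*}
DH_n&=-[[H_n,x],y]-[x,[H_n,y]]\\
&=-(-1)^n\bigl([x_{n+1},y]-[x,y_{n+1}]\bigr)\\
&=-(-1)^n(n+1)DH_n,
\end{align*}
where the last step sums Eq.(\ref{eq:D2}) over $a+b=n$. Since $n\ge1$, we get $DH_n=0$. By Eq.(\ref{eq:D2}), this is Eq.(\ref{eq:B}) for $a+b=n+1$, and the induction is complete.

The bracket of odd elements is symmetric, so Eq.(\ref{eq:A}) gives $E(u^k)=F(u^k)=0$ for odd $k$. Next,
\begin{align*}
[y,[x_k,x]]&=[H_k,x]+[H,x_k],\\
[x,[x_k,x]]&=\tfrac12[\Omega,x_k]=\tfrac12(D-3)^k[\Omega,x]=0.
\end{align*}
These identities and their images under $\tau$ show that the span of the listed elements is stable under $\ad x$ and $\ad y$. It is therefore all of $\fm$.

Finally, put $x=e_1+e_2$ and $y=(1-u)f_1+(1+u)f_2$. Then $De_1=(1+u)e_1$ and $De_2=(1-u)e_2$, and the $f_i$ have the opposite eigenvalues. So Eq.(\ref{eq:pair}) holds, and the resulting homomorphism is given by Eq.(\ref{eq:model}). The images of the listed elements are linearly independent. $\square$

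From now on we identify $\fm$ with its image, in which the ghost number is the eigenvalue of $\ad h$. It is a free $\C[u^2]$-module of rank eight. Evaluation at $u=z\ne0,\pm1$ identifies $\fm/(u^2-z^2)\fm$ with $sl(2|1)$, and evaluation at $u=0$ gives Wigner's $osp(1|2)$. With $s=1-u^2$, the curvatures $\Omega=2e$ and $\bar\Omega=-2sf$ generate
\begin{equation}
\C[s]\,e\oplus s\C[s]\,h\oplus s\C[s]\,f,\label{eq:affine}
\end{equation}
the positive part of the affine algebra $\widehat{sl(2)}$. An affinization thus follows from the equations themselves.

{\it $\S .3$ Derived Category Structure Using a Free Resolution.}
For solutions $V$ and $W$, let $M^j$ be the space of linear maps $V\to W$ of ghost number $j$. Then $M=\bigoplus_jM^j$ is a solution, with $x$ and $y$ acting by graded commutators. We write $\Ext^k(V,W)={\rm Hom}_{D^b(C)}(V,W[k])$.

{\bf Theorem 2.} {\it There are unique elements $a_k,\bar a_k\in U$ with $a_1=x$, $\bar a_1=y$ and, for $k\ge2$,
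\begin{equation}
\begin{split}
a_kx^{2k-3}&=-x^{2k-1}\bar a_{k-1},\\
\bar a_ky^{2k-3}&=-y^{2k-1}a_{k-1}.
\end{split}\label{eq:rec}
\end{equation}
For any solutions $V,W$, the space $\Ext^k(V,W)$ is the $k$-th cohomology of
\begin{equation}
M^0\to M^1\oplus M^{-1}\to M^2\oplus M^{-2}\to\cdots.\label{eq:complex}
\end{equation}
The first map is $\varphi\mapsto(x\varphi,y\varphi)$. For $k\ge2$, the $k$-th map is
\begin{equation}
\begin{pmatrix}\varphi^+\\ \varphi^-\end{pmatrix}\mapsto
\begin{pmatrix}a_k&x^{2k-1}\\ y^{2k-1}&\bar a_k\end{pmatrix}
\begin{pmatrix}\varphi^+\\ \varphi^-\end{pmatrix}.\label{eq:diff}
\end{equation}
If $V$ and $W$ are finite-dimensional, then so is $\bigoplus_k\Ext^k(V,W)$, and
\begin{equation}
\sum_k(-1)^k\dim\Ext^k(V,W)=\chi(V)\chi(W),\label{eq:Euler}
\end{equation}
where $\chi(V)=\sum_n(-1)^n\dim V^n$ is the Witten index.}

For instance, $a_2=2x+x^2y-xyx-yx^2$, and $a_2x+x^3y=0$ is the master equation. The recursion is of the kind found by Malikov, Feigin and Fuchs for singular vectors.\cite{MFF}

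{\it Proof.} Let $g$ denote the ghost number, and filter $\fm$ by $\ell=2\deg_u+g$. Then $x_k$ and $y_k$ have $\ell=2k+1$, $H_k$ has $\ell=2k+2$, and $E(u^{2k})$ and $F(u^{2k})$ have $\ell=4k+2$. Consider the fixed points in $sl(2|1)[u,u^{-1}]$ of the involution that exchanges the indices $1,2$ and reverses $u$. By Eq.(\ref{eq:model}), the leading terms of our basis form a basis of its part $\fn$ with $\ell>0$. Hence $\gr\fm=\fn$ and $\gr U=U(\fn)$.

We first compute the homology of $\fn$. This step is an instance of the Garland-Lepowsky method,\cite{GL} and we include it for completeness. We use the following facts.\cite{Kac} The algebra $\fn$ is the positive part of the affine superalgebra $\mathfrak a=C^{(2)}(2)$, and is isomorphic to the negative part $\fn_-$. The two simple roots are odd, with $(\alpha_0,\alpha_0)=(\alpha_1,\alpha_1)=-(\alpha_0,\alpha_1)=1$. On modules with weights bounded above there is a Casimir operator, which commutes with $\mathfrak a$ and with module maps. It acts on $\fn_-$-coinvariants of weight $\mu$ by $(\mu+2\rho,\mu)$, where $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$. For $\mu=-a\alpha_1-b\alpha_0$ this number is $g^2-\ell$, with $g=a-b$ and $\ell=a+b$.

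Let $\mathfrak b$ be the Borel subalgebra. The standard resolution $U(\mathfrak a)\otimes_{U(\mathfrak b)}\Lambda^\bullet(\mathfrak a/\mathfrak b)$ of $\C$ is free over $U(\fn_-)$. The Casimir operator is a chain map of it which lifts zero, so it induces zero on $H_\bullet(\fn_-)$. Thus the homology of $\fn$ vanishes unless $\ell=g^2$.

The cochain complex of $\fn$ is finite-dimensional in each bidegree $(g,\ell)$. It has commuting generators $\xi_k,\eta_k$ dual to $x_k,y_k$, and anticommuting generators $\theta_k,\epsilon_k,\phi_k$ dual to $H_k,E(u^{2k}),F(u^{2k})$. Put $w_k=1+2^{-k-2}$. Give weight $w_k$ to $\xi_k$ and $\eta_k$, weight $2w_k$ to $\epsilon_k$ and $\phi_k$, and weight $1$ to $\theta_k$. Since $w_k$ is strictly convex and $1<w_k\le5/4$, every term of the differential strictly raises the weight, except for the non-zero terms $\epsilon_k\mapsto\xi_k^2$ and $\phi_k\mapsto\eta_k^2$.

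The first page of the associated spectral sequence therefore has a basis of square-free monomials in $\xi,\eta,\theta$. A monomial with $m$ factors $\xi$ and $n$ factors $\eta$ has
\[
\ell\ge m^2+n^2\ge(m-n)^2=g^2.
\]
Equality holds only for $1$, $\xi_0\cdots\xi_{m-1}$ and $\eta_0\cdots\eta_{n-1}$. So, for $k\ge1$, the $k$-th homology of $\fn$ is spanned by two classes, with $(g,\ell)=(\pm k,k^2)$. These are the degrees of the generators in the minimal free resolution of $\C$ over $U(\fn)$.

The filtration of $U$ is exhaustive and bounded below, so this resolution lifts to $U$ term by term. Indeed, at each stage $\gr\ker d=\ker\gr d$, and lifts of generators of $\ker\gr d$ generate $\ker d$. We obtain a free resolution $R_\bullet$ of $\C$ with $R_0=U\gamma_0$ and $R_k=U\gamma_k^+\oplus U\gamma_k^-$, where $\gamma_k^\pm$ has ghost number $\pm k$ and filtration degree $k^2$. Each $d\gamma_k^\pm$ is non-zero, and we may take $d\gamma_1^+=x\gamma_0$ and $d\gamma_1^-=y\gamma_0$.

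For $k\ge2$ write $d\gamma_k^+=a_k\gamma_{k-1}^++b_k\gamma_{k-1}^-$, and define $\bar a_k,\bar b_k$ from $d\gamma_k^-$ with the signs $\pm$ exchanged. The coefficient $b_k$ has $g=2k-1$ and $\ell\le2k-1$. By the Poincar\'e-Birkhoff-Witt (PBW) theorem it is a multiple of $x^{2k-1}$. Suppose inductively that $b_{k-1}=x^{2k-3}$, with $b_1=x$. The coefficient of $\gamma_{k-2}^-$ in $d^2\gamma_k^+$, or of $\gamma_0$ if $k=2$, gives
\[
a_kx^{2k-3}+b_k\bar a_{k-1}=0.
\]
By PBW, $U$ is a free right $\C[x]$-module, so right multiplication by $x$ is injective. Thus $b_k=0$ would force $a_k=0$ and $d\gamma_k^+=0$. We can therefore rescale $\gamma_k^+$ to get $b_k=x^{2k-1}$, and likewise $\bar b_k=y^{2k-1}$. This proves Eq.(\ref{eq:rec}), and the same injectivity gives uniqueness.

Finally, ${\rm Hom}_C(R_k\otimes V,W)={\rm Hom}_C(R_k,M)$ is exact in $W$. So $R_\bullet\otimes V$ is a projective resolution of $V$, and it gives Eqs.(\ref{eq:complex}) and (\ref{eq:diff}). Eq.(\ref{eq:Euler}) is the Euler characteristic of this complex. $\square$

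For bounded complexes $V$ and $W$ one takes the total complex of Eq.(\ref{eq:complex}), so Theorem 2 gives every morphism space of $D^b(C)$.

We now apply it to flat solutions, the natural candidates for stable configurations. For $c\ne0$, let $K_c\la n\ra$ be the irreducible flat solution with basis $v,xv$, where $v$ has ghost number $n$, $yv=0$ and $H=c$. The operator $H$ is central in $\bar U=\C\la x,y\ra/(x^2,y^2)$. So the derived category of flat solutions has no morphisms between objects with different values of $c$. Curvature changes this in a precise way.

{\bf Theorem 3.} {\it On flat solutions, with signs depending only on $k$,
\begin{equation}
a_k=\pm x\prod_{j=1}^{k-1}(H-2j),\quad
\bar a_k=\pm y\prod_{j=1}^{k-1}(H+2j).\label{eq:flat}
\end{equation}
For $c\ne c'$, the space $\bigoplus_k\Ext^k(K_c\la0\ra,K_{c'}\la n\ra)$ is non-zero if and only if $c'-c=2j$ for an integer $j$ with $0<j\le n$ or $n\le j<0$.}

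{\it Proof.} The ghost number one part of $\bar U$ is $x\C[H]$. So in $\bar U$ we have $a_k=xA_k(H)$ and $\bar a_k=y\bar A_k(H)$ for polynomials $A_k,\bar A_k$. Uniqueness in Eq.(\ref{eq:rec}) gives $\tau(a_k)=\pm\bar a_k$, hence $\bar A_k(c)=\pm A_k(-c)$.

Consider the space with basis $v_0,v_1,\dots$ and
\begin{equation}
xv_n=v_{n+1},\quad yv_{2j}=0,\quad yv_{2j+1}=(c+2j)v_{2j}.
\end{equation}
Here $H=c+2j$ on $v_{2j}$ and $v_{2j+1}$. So it is a solution, and these two vectors span a flat subquotient. Applying the first line of Eq.(\ref{eq:rec}) to $v_1$ gives
\[
A_k(c+2k-2)=-c\,\bar A_{k-1}(c)=\mp c\,A_{k-1}(-c)
\]
for all $c$. Eq.(\ref{eq:flat}) follows by induction from $A_1=1$.

For the two objects in the theorem, $M$ is flat and $H=\nu=c'-c\ne0$ on it. Its sectors have dimensions $1,2,1$ in ghost numbers $n-1,n,n+1$. As $M=\ker y\oplus x\ker y$, we get $M=K_\nu\la n-1\ra\oplus K_\nu\la n\ra$. For a summand $K_\nu\la m\ra$ with $m\ge0$, the complex (\ref{eq:complex}) reduces to the single map $a_{m+1}$, which vanishes exactly for $\nu\in\{2,4,\dots,2m\}$. For $m<0$ it reduces to $\bar a_{-m}$, which vanishes exactly for $\nu\in\{-2,-4,\dots,2m+2\}$. Taking $m=n-1$ and $m=n$ gives the rule. $\square$

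We close this section with Eq.(\ref{eq:master}) taken alone. Its algebra has the single relation $a_2x+x^3y=0$, whose leading word $x^3y$ does not overlap itself. Anick's resolution\cite{Anick} then has only the generators $\gamma_0,\gamma_1^\pm,\gamma_2^+$. As in the last step of Theorem 2, the morphisms for that equation are the cohomology of $M^0\to M^1\oplus M^{-1}\to M^2$, with the same maps. The algebra has a basis of words avoiding $x^3y$, counted by $1/(1-2z+z^4)$, and so grows exponentially. It is the conjugate equation that produces the current algebra.

{\it $\S .4$ Non-perturbative Description Using Lowest Weights.}
For a linear functional $\lambda$ on $\C[u]$, let $L(\lambda)$ be the unique irreducible solution generated by a vector $v$ of ghost number zero with
\begin{equation}
y(p)v=0,\qquad H(p)v=\lambda(p)v.
\end{equation}
It exists by PBW, because the $H(p)$ commute. Taking a common eigenvector of the $H(p)$ in the lowest sector, we see that every irreducible solution with a lowest ghost number and finite-dimensional sectors is, up to a shift, exactly one $L(\lambda)$. We call a solution {\it unitary} if it has a positive definite inner product with orthogonal sectors and $\bar\na=\na^\dagger$. We write $\ev_z(p)=p(z)$.

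{\bf Theorem 4.} {\it
\begin{enumerate}
\item $L(\lambda)$ is finite-dimensional if and only if there is a polynomial $P(t)=\prod_{i=1}^N(t-t_i)$, $N\ge0$, such that for all polynomials $q$ and $r$
\begin{subequations}\label{eq:Dr}
\begin{align}
\lambda\bigl((1+u)P(u^2)q(u)\bigr)&=0,\label{eq:Dr1}\\
\lambda\bigl((1+u)r(u^2)\bigr)&=\sum_i(t_i-1)r(t_i).\label{eq:Dr2}
\end{align}
\end{subequations}
In that case $\dim L(\lambda)\le2\cdot4^N$.
\item $L(\lambda)$ is unitary with finite-dimensional sectors if and only if $\lambda=\sum_zc_z\ev_z$ is a finite sum over real $z$ with $c_z\ge0$, and for each $z>1$ with $c_z+c_{-z}>0$
\begin{equation}
n_z=\frac{c_z}{z-1}-\frac{c_{-z}}{z+1}\in\{1,2,3,\dots\}.\label{eq:quant}
\end{equation}
\end{enumerate}}

{\it Proof.} We need two families of solutions. The first has basis $v_0,v_1,\dots$, with $xv_n=v_{n+1}$, $yv_n=\beta_nv_{n-1}$ and
\begin{equation}
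\beta_{2j}=j(1+z),\qquad\beta_{2j+1}=c+j(1-z).\label{eq:string}
\end{equation}
The eigenvalue $\beta_n+\beta_{n+1}$ of $H$ grows by $2$ when $n$ does, so this is a solution. Its lowest weight is $c\ev_z$. For $z=-1$ we have $\beta_2=0$, hence $\dim L(c\ev_{-1})\le2$.

For the second family, induce to $sl(2|1)$ the one-dimensional module $\C w$ of the subalgebra spanned by the even part and $e_2,f_1$, with $h_1w=-h_2w=lw$. The result has dimension four. Its vector $v=f_2w$ is annihilated by $f_1$ and $f_2$, and $h_1v=(l-1)v$, $h_2v=-lv$. Evaluation at $u=z\ne0,\pm1$ gives a solution with sectors of dimensions $1,2,1$. As $l$ varies, we obtain all the lowest weights
\begin{equation}
c\ev_z+c'\ev_{-z},\qquad\frac{c}{z-1}-\frac{c'}{z+1}=1.\label{eq:four}
\end{equation}

i) Suppose that $L(\lambda)$ is finite-dimensional, and choose $N$ with $e^{N+1}v=0$. We use the algebra (\ref{eq:affine}) and Garland's identity,\cite{Garland} in the manner of Chari and Pressley.\cite{CP} For formal parameters $\alpha,\beta$, the Gauss decomposition of a $2\times2$ matrix gives
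\[
\exp(\alpha sf)\exp(\beta e)\,v=\Pi(\alpha\beta)\exp\Bigl(\frac{\beta e}{1+\alpha\beta s}\Bigr)v,
\]
where $\Pi(\zeta)$ is the eigenvalue of $\exp(-\log(1+\zeta s)\,h)$ on $v$.

The ghost number zero part shows that $\Pi$ is a polynomial of degree at most $N$. Write $\Pi(\zeta)=\prod_{i=1}^N(1+\zeta s_i)$ and $t_i=1-s_i$. Then $s^kh$ acts on $v$ by $-\sum_is_i^k$ for $k\ge1$. Since $H((1+u)r(u^2))=s\,r(u^2)h$, this is Eq.(\ref{eq:Dr2}).

The coefficient of $\alpha^N\beta^{N+1}$ shows that $\prod_i(s_i-s)\,e=P(u^2)e$ annihilates $v$. By Eq.(\ref{eq:model}),
\[
[y(\check q),P(u^2)e]=x\bigl((1+u)P(u^2)q\bigr),
\]
so the right-hand side also annihilates $v$. Applying $y$ gives Eq.(\ref{eq:Dr1}).

Conversely, fix $N$ and use the decomposition
\[
\C[u]=\C\oplus(1+u)\C[u^2]\oplus(1+u)u\,\C[u^2].
\]
It shows that the solutions of Eq.(\ref{eq:Dr}) are parametrized freely by $t_1,\dots,t_N$, by $\lambda(1)$, and by $\lambda((1+u)u^{2j+1})$ for $0\le j<N$. Each $\lambda(u^k)$ is a polynomial in these parameters. The dimension of $L(\lambda)$ is the rank of the form that sends $(A,B)\in U\times U$ to the coefficient of $v$ in $ABv$. The entries of this form are polynomials in the $\lambda(u^k)$, so $\dim L(\lambda)\le2\cdot4^N$ is a Zariski closed condition.

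We may therefore assume that the $t_i=z_i^2$ are distinct and different from $0$ and $1$. Eq.(\ref{eq:Dr1}) then makes $\lambda$ a combination of $\ev_{-1}$ and the $\ev_{\pm z_i}$, and Eq.(\ref{eq:Dr2}) says that each pair has the form (\ref{eq:four}). Lowest weights add in tensor products. So $L(\lambda)$ is a subquotient of a tensor product of dimension at most $2\cdot4^N$.

ii) Suppose that $L(\lambda)$ is unitary with finite-dimensional sectors, and let $\|v\|=1$. Then $H$ is Hermitian and
\[
\lambda(p)=\la xv,\,p(H-\lambda(1)-1)\,xv\ra.
\]
The spectral theorem in the sector of ghost number one gives $\lambda=\sum c_z\ev_z$, with $z$ real and $c_z\ge0$.

Let $J(t)$ have simple roots at the numbers $z^2$ with $c_z\ne0$. The functional $\lambda$ vanishes on the ghost number zero part of the ideal $J(u^2)\fm$. By uniqueness, $L(\lambda)$ is a module over the quotient, which is the direct sum of the algebras $\fm/(u^2-z^2)\fm$.

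Fix $z>1$ with $c_z+c_{-z}>0$. Its summand is $sl(2|1)$, and $E(r)^\dagger=F(r)$ for real $r$ gives $e^\dagger=(z^2-1)f$ there. By Eq.(\ref{eq:model}), its elements $h_1$ and $h_2$ act on $v$ by $c_z/(1-z)$ and $c_{-z}/(1+z)$. Thus $hv=-n_zv$, and
\[
\|e^kv\|^2=(z^2-1)^k\,k!\;n_z(n_z-1)\cdots(n_z-k+1).
\]
Positivity makes $n_z$ a non-negative integer. If $n_z=0$, then $ev=0$, and applying $f_1$ and $f_2$ gives $e_2v=e_1v=0$. This forces $c_z=c_{-z}=0$, a contradiction. So Eq.(\ref{eq:quant}) holds.

Conversely, a graded tensor product of unitary solutions is unitary, and the product of the lowest vectors generates an irreducible subsolution. Every $\lambda$ in the statement is a finite sum of weights of two kinds, and it suffices to treat these.

The first kind is $c\ev_z$ with $|z|\le1$ and $c\ge0$. All $\beta_n$ in Eq.(\ref{eq:string}) are then non-negative, and $\|v_n\|^2=\beta_1\cdots\beta_n$ makes the quotient by the null vectors unitary.

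The second kind is Eq.(\ref{eq:four}) with $z>1$ and $c'\ge0$, which implies $c>0$. Since $\lambda$ is real, $L(\lambda)$ carries a non-degenerate contravariant Hermitian form. In ghost number one it is $c|p(z)|^2+c'|p(-z)|^2\ge0$ on $x(p)v$. In ghost number two the sector has dimension at most one, and $\|ev\|^2=z^2-1>0$. There are no higher sectors, so the form is positive definite. $\square$

These results give an exact meaning to the non-perturbative role proposed for the potential in Ref.~\cite{Konishi}. Suppose that $\aleph$ and $\bar\aleph$ are formal power series without constant term in a coupling, and that $[Q,\bar Q]=0$. Then $H$ has no constant term, and Eq.(\ref{eq:pair}) forces $\Omega=\bar\Omega=0$ order by order. Curved solutions are thus invisible in this perturbation theory. They nevertheless exist, with the continuous and quantized parameters of Theorem 4, and they connect the flat solutions exactly as Theorem 3 prescribes. Our theorems concern the operator equations and their category. They do not address the physical identification of the model with type IIB string theory, or its proposed account of measurement.

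\begin{thebibliography}{99}
\bibitem{Konishi}E. Konishi, {\it Derived Category Structure and Non-linear Potential of Gauged S-Duality}, arXiv:1102.4608.
\bibitem{K1}E. Konishi, {\it Modeling M-Theory Vacua via Gauged S-Duality}, arXiv:1001.3382.
\bibitem{K2}E. Konishi, {\it Time and a Temporally Statistical Quantum Geometrodynamics}, arXiv:1301.0508.
\bibitem{Wigner}E. P. Wigner, Phys. Rev. {\bf 77} (1950), 711.
\bibitem{GP}A. Ch. Ganchev and T. D. Palev, J. Math. Phys. {\bf 21} (1980), 797.
\bibitem{EAS}I. Entova-Aizenbud and V. Serganova, Adv. Math. {\bf 398} (2022), 108240; see also arXiv:2608.23736.
\bibitem{DG}L. Dolan and M. Grady, Phys. Rev. {\bf D 25} (1982), 1587.
\bibitem{DR}B. Davies, J. Phys. {\bf A 23} (1990), 2245; E. Date and S.-S. Roan, arXiv:math/9911018.
\bibitem{Savage}A. Savage, Math. Z. {\bf 277} (2014), 373, arXiv:1202.4127.
\bibitem{JK}H. P. Jakobsen and V. G. Kac, J. Funct. Anal. {\bf 82} (1989), 69.
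\bibitem{MFF}F. G. Malikov, B. L. Feigin and D. B. Fuchs, Funct. Anal. Appl. {\bf 20} (1986), 103.
\bibitem{GL}H. Garland and J. Lepowsky, Invent. Math. {\bf 34} (1976), 37.
\bibitem{Kac}V. G. Kac, Adv. Math. {\bf 30} (1978), 85.
\bibitem{Anick}D. J. Anick, Trans. Amer. Math. Soc. {\bf 296} (1986), 641.
\bibitem{Garland}H. Garland, J. Algebra {\bf 53} (1978), 480.
\bibitem{CP}V. Chari and A. Pressley, Represent. Theory {\bf 5} (2001), 191.
\end{thebibliography}
\end{document}
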